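\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\renewcommand{\P}{\mathcal P}

\title{Short proofs of the Plambeck--Siegel kernel theorem\\ and generalized mex rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plambeck and Siegel proved that the kernel of a finite, regular, faithful mis\`ere quotient records exactly the normal-play Grundy values. We give a proof of a few lines that does not use the group structure of the kernel and extends to infinite quotients. We also prove their generalized mex rule by one chain of equivalences, in place of a two-parameter minimal counterexample. As an application we construct an unfaithful mis\`ere quotient, which shows that faithfulness cannot be dropped from the kernel theorem.
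\end{abstract}

\section{The theorems, and what is new}

The structure theory in \cite{PS} has two principal results. One is the connection between normal and mis\`ere play announced in its abstract (Theorem~\ref{A} below). The other is the generalized mex rule (Theorem~\ref{B}). We prove both at full strength, independently of each other and of all results in \cite{PS}.

\subsection*{Definitions}

Games are finite and impartial. We write $0$ for the game with no options, $X'$ for an option of $X$, and $nX$ for the sum of $n$ copies of $X$. ``Nonzero'' means ``having an option''. A \emph{P-position} always means a second-player win in \emph{mis\`ere} play. So $0$ is not a P-position, and
\begin{equation}\label{R}
\text{a nonzero game is a P-position if and only if none of its options is.}\tag{R}
\end{equation}
The normal-play Grundy value $g(X)$ is the least nonnegative integer different from every $g(X')$. We use the Sprague--Grundy addition rule $g(X+Y)=g(X)\oplus g(Y)$, where $\oplus$ is bitwise exclusive or \cite{WW}.

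Throughout, $\A$ is a nonempty set of games that is \emph{closed} under sums and options. Write $G\equiv_\A H$ if $G+X$ and $H+X$ have the same mis\`ere outcome for all $X\in\A$. The classes form a commutative monoid $\Q$, written multiplicatively, with quotient map $\Phi:\A\to\Q$. Let $\P$ be the set of classes of P-positions. The pair $(\Q,\P)$ is the \emph{mis\`ere quotient} of $\A$ \cite{Pl}. By definition it is \emph{reduced}: if $uw\in\P\Leftrightarrow vw\in\P$ for all $w\in\Q$, then $u=v$.

The map $\Phi$ is \emph{faithful} if $\Phi(G)=\Phi(H)$ implies $g(G)=g(H)$. When $\Q$ is finite, let $z$ be the product of all its idempotents. The \emph{kernel} $\K$ is the set of elements that divide $z$ and are divisible by $z$. Every $q\in\Q$ has an idempotent power $q^m$ with $m\ge1$, and then $zq^m=z$. So $\K$ is simply $z\Q$, the least ideal of $\Q$. The quotient is \emph{regular} if $|\K\cap\P|=1$.

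\begin{main}[Kernel theorem {\cite[Theorem 6.4]{PS}}]\label{A}
If $(\Q,\P)$ is finite and regular and $\Phi$ is faithful, then for all $G,H\in\A$,
\[ z\Phi(G)=z\Phi(H)\iff g(G)=g(H). \]
\end{main}

For a game $G$ whose options lie in $\A$, let $\Phi''G$ be the set of their images. Put
\[
T=\{(\Phi(Y),\Phi''Y):Y\in\A\},\qquad
\mathcal M_x=\{x'\in\Q:\text{no $w\in\Q$ has both }xw,\,x'w\in\P\}.
\]

\begin{main}[Generalized mex rule {\cite[Theorem 5.5]{PS}}]\label{B}
Let $G$ be a nonzero game whose options lie in $\A$, let $\A^+=\{nG+Y:n\ge0,\ Y\in\A\}$ be the closure of $\A\cup\{G\}$, and let $x\in\Q$. The following are equivalent.
\begin{enumerate}
\item[(a)] The mis\`ere quotient of $\A^+$ is again $(\Q,\P)$, by a quotient map that extends $\Phi$ and sends $G$ to $x$.
\item[(b)] Both of the following hold.
\begin{enumerate}
\item[(i)] $\Phi''G\subseteq\mathcal M_x$.
\item[(ii)] If $(y,\E)\in T$, $n\ge0$ and $x^{n+1}y\notin\P$, then $x^{n+1}y'\in\P$ for some $y'\in\E$, or $x^nx'y\in\P$ for some $x'\in\Phi''G$.
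\end{enumerate}
\end{enumerate}
\end{main}

In \cite{PS}, condition (a) is abbreviated to ``$\Q(\A\cup\{G\})\cong\Q(\A)$ and $\Phi(G)=x$''.

\subsection*{Previous proofs and the simplifications}

The simplest earlier proofs known to me are the original ones. Siegel \cite{S} refers to \cite{PS} for both theorems, and Rubinstein-Salzedo and Zhou \cite{RZ} do so for the kernel theorem. The theory is also treated in the book \cite{Sbook}, whose text I have not been able to compare.

\emph{Theorem~\ref{A}.} The original proof has two stages. It first treats the Grundy value of one P-position $Y$ in the kernel. It then reaches the other values by comparing $G+G+Y$ with $G+H+Y$ and cancelling, using the semigroup-theoretic fact that $\K$ is a group. We keep one device from that proof, the addition of two copies of a game so that one survives any move. We use it to read off outcomes, after which the theorem follows from the definition of $\equiv_\A$. The second stage and the group structure are not needed, and finiteness serves only to name $z$.

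\emph{Theorem~\ref{B}.} The original proof treats the two directions separately. For the harder one it chooses $H\in\A$ representing $x$ and a game $nG+Y$ distinguishing $G$ from $H$, minimal first in $n$ and then in the birthday of $Y$. It then runs two cases, repeatedly exchanging copies of $G$ for copies of $H$. We never compare $G$ with another game. We observe instead that (b) is precisely the recursion \eqref{R} written in $\Q$, which gives both directions at once. Checking a proposed quotient against \eqref{R} is itself a standard technique; see \cite{Pl}, \cite[Appendix C]{PSsupp} and \cite[Section 7]{S}.

The two proofs occupy Sections~\ref{sA} and~\ref{sB}. Section~\ref{sC} is not needed for them. It gives a converse to Theorem~\ref{A}, a version for infinite quotients, a version of Theorem~\ref{B} for larger monoids, and an unfaithful quotient. Whether an unfaithful quotient exists was left open in \cite{PS,S}, and I know of no earlier example.

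\section{Proof of the kernel theorem}\label{sA}

\begin{lemma}\label{key}
Let $Z\in\A$ be nonzero, and suppose that every P-position in $Z+\A$ has Grundy value $r$. Then for every $W\in\A$,
\[ 2Z+W\text{ is a P-position}\iff g(W)=r. \]
\end{lemma}

\begin{proof}
Put $X=2Z+W$, so that $g(X)=g(W)$. Any move leaves a copy of $Z$ untouched, so $X$ and all its options lie in $Z+\A$. If $X$ is a P-position, then $g(X)=r$. If not, some option $X'$ is a P-position, and $g(X)\ne g(X')=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose a nonzero $Z$ with $\Phi(Z)=z$. (Since $zq^m=z$, we can add a positive multiple of a P-position to any representative of $z$.) The P-positions in $Z+\A$ all have the same image by regularity, and hence the same Grundy value by faithfulness. So Lemma~\ref{key} applies.

If $g(G)=g(H)$, the lemma shows that $2Z+G+X$ and $2Z+H+X$ have the same outcome for every $X\in\A$. That is, $z\Phi(G)=z\Phi(H)$. Conversely, if $z\Phi(G)=z\Phi(H)$, then $g(Z+G)=g(Z+H)$ by faithfulness, so $g(G)=g(H)$.
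\end{proof}

\section{Proof of the generalized mex rule}\label{sB}

\begin{proof}[Proof of Theorem~\ref{B}]
Give the expression $nG+Y$ the \emph{label} $x^n\Phi(Y)$. We show that (a) and (b) are each equivalent to the statement that labels predict outcomes:
\begin{equation}\label{L}
nG+Y\text{ is a P-position}\iff x^n\Phi(Y)\in\P
\qquad(n\ge0,\ Y\in\A).
\end{equation}

Clearly (a) implies \eqref{L}. Conversely, labels multiply under sums and exhaust $\Q$. So under \eqref{L}, games with labels $u$ and $v$ are equivalent in $\A^+$ exactly when $uw\in\P\Leftrightarrow vw\in\P$ for all $w\in\Q$, that is, when $u=v$. Thus the label depends only on the game and is the quotient map required in (a).

Now \eqref{L} is true for $n=0$. By induction on the height of the game tree, it is true in general if and only if the predicted outcomes obey \eqref{R} at each of the nonzero games $(n+1)G+Y$. The options of such a game are $(n+1)G+Y'$ and $nG+(G'+Y)$. So \eqref{L} is equivalent to the following, for all $n\ge0$ and $(y,\E)\in T$:
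\begin{equation}\label{rec}
x^{n+1}y\in\P\iff\text{neither }x^{n+1}\E\text{ nor }x^ny\,\Phi''G\text{ meets }\P.
\end{equation}
The implication $\Leftarrow$ is (ii). The implication $\Rightarrow$ has two halves. The half about $\E$ always holds: choose $W\in\A$ with $\Phi(W)=x^{n+1}$, and note that $W+Y$ and $W+Y'$ cannot both be P-positions. The half about $\Phi''G$ says that $xw\in\P$ forces $x'w\notin\P$ for all $x'\in\Phi''G$, where $w=x^ny$ ranges over all of $\Q$. This is (i).
\end{proof}

\section{Complements}\label{sC}

\subsection{A converse, and infinite quotients}

The hypothesis of Lemma~\ref{key} is exactly what the conclusion of Theorem~\ref{A} requires.

\begin{proposition}\label{conv}
Let $\A\ne\{0\}$, with $\Q$ finite or infinite. The following are equivalent.
\begin{enumerate}
\item[(a)] For some nonzero $Z\in\A$, all P-positions in $Z+\A$ have the same Grundy value.
\item[(b)] Some idempotent $e\in\Q$ satisfies $e\Phi(G)=e\Phi(H)\Leftrightarrow g(G)=g(H)$ for all $G,H\in\A$.
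\end{enumerate}
In that case $\Phi$ is faithful, $e\Q$ is the least ideal of $\Q$, and $|e\Q\cap\P|=1$. In particular, for finite $\Q$ the conclusion of Theorem~\ref{A} implies regularity and faithfulness.
\end{proposition}

\begin{proof}
For nonzero $Z$, the set $Z+\A$ contains a P-position $U$, namely $2Z$ or one of its options.

Assume (a) and put $e=\Phi(2Z)$. By Lemma~\ref{key}, the games $2Z+G$ and $2Z+H$ are equivalent if $g(G)=g(H)$, and are otherwise distinguished by $G+U$. Taking $G=2Z$ and $H=0$ gives $e^2=e$.

Assume (b). Then $\Phi$ is faithful. Since $g(2Y)=g(0)$ for every $Y$, we have $eq^2=e$ for every $q$. Hence $e$ lies in every nonempty ideal, and $e=\Phi(Z)$ for some nonzero $Z$. Suppose that $Z+G$ and $Z+H$ are P-positions with $g(G)>g(H)$. Some option $G'$ has $g(G')=g(H)$, so $Z+G'\equiv_\A Z+H$ is a P-position too, contrary to \eqref{R}. This proves (a). By (b), the P-positions in $Z+\A$ then have a single image, so $e\Q\cap\P=\{\Phi(U)\}$.
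\end{proof}

For example, this covers Nim with unbounded heaps, whose quotient is infinite, with $Z={*2}$.

\subsection{The mex rule in a larger monoid}

Let $(\mathcal S,\mathcal R)$ be a reduced pair such that $\Q$ is a submonoid of the commutative monoid $\mathcal S$, $\mathcal R\cap\Q=\P$, and $\mathcal S$ is generated by $\Q$ and an element $x$. Read conditions (a), (i) and (ii) of Theorem~\ref{B} in $(\mathcal S,\mathcal R)$. The labels $x^ny$ exhaust $\mathcal S$, so the only step of Section~\ref{sB} that can fail is the choice of $W$. Thus the same proof shows that (a) is equivalent to (i), (ii) and
\begin{enumerate}
\item[(iii)] if $(y,\E)\in T$, $n\ge0$ and $x^{n+1}y\in\mathcal R$, then $x^{n+1}\E\cap\mathcal R=\emptyset$.
\end{enumerate}

This extension is stated without (iii) in the arXiv version of \cite[Fact 1.2]{S}, but (iii) is needed. Let $\A$ consist of the multiples of $*$, so that $\Q=\{1,a\}$ and $\P=\{a\}$. Take $G={*2}$ and
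\[ \mathcal S=\{1,a,x,x^2\},\qquad a^2=1,\quad ax=x,\quad x^3=x,\qquad \mathcal R=\{a,x^2\}. \]
This pair is reduced. Condition (i) holds because $xw\in\mathcal R$ only for $w=x$. In (ii), $n$ is even, and $x^nx'y$ can be made equal to $a$ if $n=0$ and to $x^2$ if $n>0$. But (a) fails, since $2G+{*}$ and its option $2G$ both have label $x^2\in\mathcal R$.

\subsection{Faithfulness cannot be dropped}

Writing a game as its set of options, define
\[
*=\{0\},\quad B=\{0,*\},\quad C=\{B\},\quad D=\{0,\ C,\ B+{*}\},\quad V=\{*,\ 2B+{*},\ D+B\}.
\]
Their Grundy values are $1,2,0,1,0$, respectively.

\begin{proposition}
The closure of $\{V\}$ has a finite regular mis\`ere quotient in which $\Phi(V)=\Phi(B)$, although $g(V)=0$ and $g(B)=2$.
\end{proposition}

\begin{proof}
Let $\A$ be the closed set of all sums $i{*}+jB+kC+lD$. Its quotient appears as $\mathcal R_{14}$ in \cite{PSsupp}, but we derive what we need. Give each sum a type and a target:
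\[
\begin{array}{c|cccc}
\text{type}&\mathrm{I}&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
\text{condition}&j=k=l=0&\ j\ge1,\ k=l=0\ &\ k=0,\ l=1\ &k\ge1\text{ or }l\ge2\\
\text{target}&1&0&3&0
\end{array}
\]

\emph{Step 1: a sum is a P-position if and only if its Grundy value is on target.}
For types I and II this is Bouton's solution of mis\`ere Nim \cite{B}. For types III and IV we check \eqref{R}. Note that $D\to0$ and $D\to C$ change $g$ by $\oplus1$, while $C\to B$ and $D\to B+{*}$ change it by $\oplus2$. Moves in $*$ or $B$ preserve types III and IV, and no move leads from type IV to type I.

First, no move from an on-target sum stays on target. This is clear if the target does not change. From type III with $g=3$, a move in $D$ gives either $g=2$, which is never a target, or type II with $g=1$. From type IV with $g=0$, a move to type III gives $g\in\{1,2\}$.

Second, every off-target sum has an on-target option.
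\begin{itemize}
\item Type III. If $g=1$, play $D\to C$. If $g=2$, play $D\to B+{*}$. If $g=0$, play $B\to{*}$ when $j>0$, and $D\to0$ when $j=0$.
\item Type IV with $g=2$. Play $C\to B$ if $l=0$, play $D\to0$ if $(k,l)=(0,2)$, and play $D\to B+{*}$ otherwise.
\item Type IV with $g\in\{1,3\}$. Take a move to Grundy value $0$. It works unless it lands in type III. In that case it is $D\to0$, and $D\to C$ works instead.
\end{itemize}

\emph{Step 2: the quotient of $\A$ is finite and regular.}
The type and Grundy value of $X+Y$ are determined by those of $X$ and $Y$, and take finitely many values. So the quotient is finite by Step 1. All P-positions in $C+\A$ have Grundy value $0$, so it is regular by Proposition~\ref{conv}.

\emph{Step 3: Theorem~\ref{B} applies with $G=V$ and $x=\Phi(B)$.}
For (i), let $B+X$ be a P-position, with $X\in\A$. Then ${*}+X$ is one of its options, $D+B+X$ has it as an option, and $2B+{*}+X$ has the same type and a different Grundy value. So none of these three is a P-position.

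For (ii), suppose that $(n+1)B+Y$ is not a P-position, and put $W=nB+Y$. We need either a winning move in $Y$ or an option $V'$ for which $W+V'$ is a P-position. Take any winning move. If it is in $Y$ we are done, and if it is $B\to{*}$ we take $V'={*}$. Otherwise it is $B\to0$, so $W$ is a P-position.
\begin{itemize}
\item If $W$ has type I, take $V'=2B+{*}$, giving type II with $g=0$.
\item If $W$ has type II, take $V'=D+B$, giving type III with $g=3$.
\item If $W$ has type III, the move $D\to0$ in $Y$ takes $B+W$ to type II with $g=0$.
\item If $W$ has type IV, then $B+W$ has type IV with $g=2$. Step 1 gives a winning move in a copy of $C$ or $D$, hence in $Y$.
\end{itemize}
So $\A^+$, which is the closure of $\{V\}$, has the same quotient as $\A$, and $\Phi(V)=\Phi(B)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{WW} E. R. Berlekamp, J. H. Conway and R. K. Guy, \emph{Winning Ways for Your Mathematical Plays}, Academic Press, 1982.

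\bibitem{B} C. L. Bouton, Nim, a game with a complete mathematical theory, \emph{Ann. of Math.} 3 (1901--02), 35--39.

\bibitem{Pl} T. E. Plambeck, Taming the wild in impartial combinatorial games, \emph{Integers} 5 (2005), \#G05.

\bibitem{PS} T. E. Plambeck and A. N. Siegel, Mis\`ere quotients for impartial games, \emph{J. Combin. Theory Ser. A} 115 (2008), 593--622. arXiv:math/0609825.

\bibitem{PSsupp} T. E. Plambeck and A. N. Siegel, Mis\`ere quotients for impartial games: supplementary material. arXiv:0705.2404.

\bibitem{RZ} S. Rubinstein-Salzedo and S. Zhou, Evil twins in sums of wildflowers, 2026. arXiv:2603.12225.

\bibitem{Sbook} A. N. Siegel, \emph{Combinatorial Game Theory}, Graduate Studies in Mathematics 146, American Mathematical Society, 2013.

\bibitem{S} A. N. Siegel, The structure and classification of mis\`ere quotients, in \emph{Games of No Chance 4}, MSRI Publications 63, 2015. arXiv:math/0703070.

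\end{thebibliography}

\end{document}
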